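\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\utww}{utww}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Dq}{D_{\mathrm{qr}}}

\title{Uniform Twin-Width, Quasirandomness and Composition Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontogeorgiou and Miraftab placed the uniform twin-width of a nonabelian finite simple group of quasirandom degree $D$ between constant multiples of $D^{1/4}$ and $D$. We raise the exponent $1/4$ to $1/2$ and prove that the exponents $1/2$ and $1$ are both optimal. We then treat arbitrary nonsolvable finite groups. If $m$ is the largest minimum permutation degree of a nonabelian composition factor, then the uniform twin-width has order $\sqrt m$, up to a bounded power of the size $q$ of the field over which that factor is defined. In large rank the loss is at most $\sqrt q$. Finally, we show that this loss really occurs, for the groups $\Omega^+_{4r}(2^f)$.
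\end{abstract}

\section{Introduction}

\emph{Twin-width} was defined for graphs in \cite{TW1}, following work of Guillemot and Marx on permutations \cite{GM}. Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} derived from it a numerical invariant of groups, the \emph{uniform twin-width} $\utww(G)$. It measures how simple all right translations of $G$ can be made by a single ordering of $G$.

Kontogeorgiou and Miraftab \cite{KM} discovered that this invariant is unbounded on finite groups, by relating it to quasirandomness in the sense of Gowers \cite{Gowers}. Write $\Dq(G)$ for the least degree of a nontrivial irreducible complex representation of $G$, and $D_{\mathrm f}(G)$ for the least degree of a faithful complex representation. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants.

\begin{thm}[{\cite{KM}}]\label{thm:KM}
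A nontrivial finite group $G$ of order $N$ satisfies
\[
c\Dq(G)^{1/4}\le\utww(G)\le C\min\{D_{\mathrm f}(G),N^{3/14}\}.
\]
If $G$ is nonabelian simple, then $D_{\mathrm f}(G)=\Dq(G)$ and $\utww(G)\ge c(\log N)^{1/8}$.
\end{thm}

They ask whether these four bounds can be attained. We determine the optimal form of three of them.

\begin{thm}\label{thm:A}
Every nontrivial finite group $G$ satisfies $\utww(G)\ge\frac1{40}\sqrt{\Dq(G)}$. If $G$ is nonabelian simple of order $N$, then
\[
\tfrac1{40}\sqrt{\Dq(G)}\le\utww(G)\le C\Dq(G)
\qquad\text{and}\qquad
\utww(G)\ge c\sqrt{\frac{\log N}{\log\log N}}.
\]
Up to constant factors, both lower bounds are attained by the groups $\Alt(n)$, and the upper bound is attained by the groups $\PSp_{2n}(3)$.
\end{thm}

So $\Dq$ does not determine uniform twin-width even for simple groups. For general groups it gives no upper bound at all, as $\Alt(n)\times C_2$ shows \cite{KM}. Our main theorem identifies a parameter that works for all finite groups. For a nonabelian simple group $S$, let $\mu(S)$ be the least index of a proper subgroup. Let $q(S)$ be the size of the defining field if $S$ is of Lie type, and $1$ otherwise. For a nonsolvable finite group $G$, put
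\[
m(G):=\max\{\mu(S): S\text{ is a nonabelian composition factor of }G\}.
\]
The arguments of \cite{KM} give $\utww(G)\le\lceil\sqrt{m(G)}\rceil$, while nontrivial finite solvable groups have uniform twin-width $2$. We prove a converse.

\begin{thm}\label{thm:B}
There is an absolute constant $n_0$ with the following property. Let $S$ be a nonabelian composition factor of a finite group $G$, and put $\mu=\mu(S)$ and $q=q(S)$.
\begin{enumerate}[label=(\alph*)]
\item We always have $\utww(G)\ge c\mu^{1/4}$ and $\utww(G)\ge cq^{-C}\sqrt\mu$.
\item If $S$ is classical of dimension at least $n_0$, then $\utww(G)\ge c\sqrt{\mu/q}$.
\item If $S$ is alternating, or is linear or symplectic of dimension at least $n_0$, then $\utww(G)\ge c\sqrt\mu$.
\end{enumerate}
\end{thm}

Thus $\utww(G)$ and $m(G)$ are polynomially equivalent on all nonsolvable finite groups. In particular, a class of finite groups has bounded uniform twin-width exactly when only finitely many nonabelian simple groups occur among its composition factors. Moreover, $\utww(G)$ has order exactly $\sqrt{m(G)}$ as long as the fields involved have bounded size. It is tempting to conjecture that this holds with no restriction on the fields. That is false, and part (b) is optimal.

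\begin{thm}\label{thm:C}
Let $q$ be even, $r\ge2$ and $S=\Omega^+_{4r}(q)$. Then $\utww(S)\asymp q^{2r-3/2}\asymp\sqrt{\mu(S)/q}$.
\end{thm}

We do not settle the fourth bound, $N^{3/14}$. We show that its exponent cannot be lowered below $3/16$. The examples in \cite{KM} give $1/12$.

\paragraph{Methods and outline.}
The lower bound of \cite{KM} finds a translation for which \emph{every} zone of a division is occupied. We only need \emph{many} occupied zones, and in Section~\ref{sec:qr} we find them by a second moment estimate in the style of \cite{Gowers,BNP}. To go beyond $\Dq$, we treat the representations of small degree separately by a hypercontractive inequality. This strategy is borrowed from work on product mixing \cite{KLM,EKLM}. In Section~\ref{sec:weil} we prove the inequality that we need for Weil representations. In Section~\ref{sec:comp} we extend it to minimal extensions of simple groups, following the analysis of Feit and Tits \cite{FT}, and we deduce Theorems~\ref{thm:B} and~\ref{thm:A}. Section~\ref{sec:ex} contains the orthogonal and unitary examples. The bound $\frac1{40}\sqrt{\Dq}$ is elementary. Theorem~\ref{thm:B} depends on the classification of finite simple groups through the results quoted in Section~\ref{sec:pre}.

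\section{Preliminaries}\label{sec:pre}

The symbol $\E$ denotes a uniform average, and the norms $\|F\|_p$ of functions on a finite group are taken with respect to it. For a matrix, $\|M\|$ is the Hilbert--Schmidt norm and $M^*$ is the conjugate transpose. We write $\T$ for the unit circle. Complex representations are taken to be unitary. By Schur orthogonality, if $\rho$ is irreducible, then $F(g)=\tr(\rho(g)M)$ satisfies $\|F\|_2^2=\|M\|^2/\dim\rho$. We call such an $F$ a \emph{coefficient} of $\rho$. Coefficients of inequivalent irreducible representations are orthogonal.

\paragraph{Uniform twin-width.}
Take a finite binary matrix with ordered rows and columns. To \emph{merge} two consecutive rows or columns is to replace them by their entrywise maximum. The (strict) \emph{twin-width} of the matrix is the least $d$ such that merges reduce it to a single entry while no row or column ever has more than $d$ ones. Deleting rows or columns does not increase it. If $G$ acts on an ordered set $X$, let $M_g$ be the matrix with ones in the positions $(x,xg)$. For the right regular action, $\utww(G)$ is the minimum over all orders on $G$ of the maximum twin-width of the matrices $M_g$.

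\begin{lem}[{\cite[Section 6]{BGTT}, \cite[Section 2]{KM}}]\label{lem:basic}
Let $G$ be a nontrivial finite group.
\begin{enumerate}[label=(\alph*)]
\item If $H\le G$, then $\utww(H)\le\utww(G)$.
\item If $H\trianglelefteq G$, then $\utww(G)\le\max\{\utww(H),\utww(G/H)\}$. If $G$ is abelian, then $\utww(G)=2$.
\item If $G$ acts faithfully on a finite ordered set $X$ and every $M_g$ has twin-width at most $d$, then $\utww(G)\le d$. One may always take $d=\lceil\sqrt{|X|}\rceil$.
\end{enumerate}
\end{lem}

Applying (b) and (c) along a composition series gives the bound $\utww(G)\le\lceil\sqrt{m(G)}\rceil$ mentioned above.

\paragraph{Finite simple groups.}
For a classical simple group, $n$ denotes the dimension of the natural module over $\F_q$, or over $\F_{q^2}$ in the unitary case. Orthogonal groups have $n\ge7$, with $q$ odd if $n$ is odd. We put
\[
\nu(S):=\begin{cases}\mu(S)&\text{if $S$ is alternating, linear or symplectic,}\\ \mu(S)/q&\text{if $S$ is unitary or orthogonal.}\end{cases}
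\]

\begin{lem}\label{lem:facts}
Let $S$ be a classical simple group.
\begin{enumerate}[label=(\alph*)]
\item {\rm\cite[Table 4]{GMPS}} We have $\mu(S)\asymp q^{n-1}$ if $S$ is linear or symplectic, $\mu(S)\asymp q^{n-2}$ if $S$ is orthogonal, and $\mu(S)\asymp q^{2n-3}$ if $S$ is unitary and $n\ne4$.
\item {\rm\cite{LS}} Nontrivial irreducible projective representations of $S$ in characteristic not dividing $q$ have degree at least $cq^{n/2}$. They have degree at least $c\nu(S)$ if $S$ is linear, orthogonal, or symplectic with $q$ even.
\item {\rm\cite{TZ}} For large $n$, every nontrivial irreducible complex representation of degree less than $c\nu(S)$ of $\SU_n(q)$, or of $\Sp_n(q)$ with $q$ odd, is a Weil representation.
\item {\rm\cite[5.4.6, 5.4.7, 5.4.11]{KL}} For large $n$ and even $q$, a nontrivial irreducible $\F_2S$-module with at most $q^{4n}$ elements is the natural module or its dual.
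\item {\rm\cite{JP,Pol}} For large $n$ and even $q$, the natural module $V$ of a symplectic or orthogonal group $S$ satisfies $|H^1(S,V)|\le q$.
\end{enumerate}
\end{lem}

For large $n$, the universal covering groups of the unitary and symplectic simple groups are $\SU_n(q)$ and $\Sp_n(q)$. For $n\ge9$, nontrivial projective representations of $\Alt(n)$ have degree at least $n-2$. Both facts are in \cite[Chapter 5]{KL}. We also use two versions of Jordan's theorem.

\begin{lem}\label{lem:jordan}
\begin{enumerate}[label=(\alph*)]
\item {\rm\cite{NP}} There is an absolute constant $c_0\ge1$ such that a finite group with an irreducible complex representation of degree $k\ge2$ has a proper subgroup of index at most $c_0k^2$.
\item {\rm\cite{Collins}} A finite subgroup of $\GL_k(\C)$ has an abelian normal subgroup of index at most $C(k+1)!$.
\end{enumerate}
\end{lem}

\paragraph{Weyl systems and Weil representations.}
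Let $V$ be an elementary abelian group of order $e^2$ with a nondegenerate alternating bicharacter $b$. A \emph{Weyl system} for $(V,b)$ is a family of unitary $e\times e$ matrices $W(u)$, $u\in V$, with
\[
W(u)W(v)\in\T W(u+v),\qquad W(u)W(v)=b(u,v)W(v)W(u).
\]
By the finite Stone--von Neumann theorem, a Weyl system exists and is unique up to scalars and unitary conjugation. Its members form an orthogonal basis of the matrix algebra. Unitary matrices of any size that satisfy these relations have the form $W(u)\otimes I$, again up to scalars and conjugation. The \emph{Clifford group} $\Gamma\le\PU(e)$ consists of the elements whose conjugation action permutes the lines $\C W(u)$. It fits into an exact sequence
\[
1\longrightarrow V\longrightarrow\Gamma\longrightarrow\Sp(V,b)\longrightarrow1,
\]
where $u\in V$ is identified with the class of $W(u)$.

Now take $V=\F_{q^2}^l$ with $l\geq 2$, so that $e=q^l$. Put $\bar t=t^q$ and $h(u,v)=v^*u$. Let $\psi$ be any additive character of $\F_{q^2}$ that is nontrivial on $\{t:t+\bar t=0\}$, and put $\beta(u,v)=\psi(h(u,v))$. The bicharacter $\beta(u,v)/\beta(v,u)$ is nondegenerate, so there is a Weyl system with
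\[
W(u)W(v)=\beta(u,v)W(u+v).
\]
Each $g\in\GU_l(q)$ preserves $\beta$. Hence there is a unitary matrix $\omega(g)$, unique up to a scalar, with $\omega(g)W(u)\omega(g)^{-1}=W(gu)$.

We recall the following from \cite{Ger,TZ}. For large $l$, the scalars can be chosen so that $\omega$ is a representation of $\SU_l(q)$, and its $q+1$ irreducible constituents are the \emph{Weil representations} of that group. For odd $q$, the four Weil representations of $\Sp_{2l}(q)$ are the constituents of two representations of degree $q^l$. Up to scalars, each of these two restricts on the subgroup $\SU_l(q)$ to $\omega$, for a suitable $\psi$.

\section{Quasirandom groups}\label{sec:qr}

Given partitions of the rows and columns of a matrix into intervals, a \emph{zone} is the submatrix formed by one row interval and one column interval. The next lemma iterates the usual argument that bounds grids in terms of twin-width \cite{TW1,BGTT}.

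\begin{lem}\label{lem:zones}
Partition the rows and columns of a binary matrix of twin-width at most $d$ into $k$ and $l$ nonempty intervals. Then at most $2d(k+l)$ zones contain a one.
\end{lem}

\begin{proof}
We use induction on $k+l$, the case $kl=0$ being trivial. Follow an optimal sequence of merges until, for the first time, some row or column contains a whole interval of the partition. By symmetry, say that a row contains the interval $P$. At this moment every column is either an original column or contains no whole interval, so it meets at most two intervals. Our row has at most $d$ ones. Thus at most $2d$ zones along $P$ contain a one. Delete $P$ and apply the induction hypothesis.
\end{proof}

Let $G$ have order $N$ and put $d=\utww(G)$. Fix an order that realizes $d$, and an integer $1\le k\le N$. Cut $G$ into intervals $P_1,\dots,P_k$ of almost equal size, so that $p_i:=|P_i|/N\le2/k$. For an irreducible representation $\rho$, let $\Pi_\rho$ be the projection onto the $\rho$-isotypic component of the left regular representation, and put
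\[
\lambda_\rho:=\sum_{i=1}^k\|\Pi_\rho1_{P_i}\|_2^2 .
\]
Then $\sum_\rho\lambda_\rho=1$, and the trivial representation has $\lambda_{\mathbf 1}=\sum_ip_i^2\le2/k$.

\begin{lem}\label{lem:spectral}
With this notation,
\begin{equation}\label{eq:main}
\frac1{4dk}\le\frac4{k^2}+\sum_{\rho\ne\mathbf 1}\frac{\lambda_\rho^2}{\dim\rho}.
\end{equation}
Moreover, if $\chi_\rho$ is the character of $\rho$, then every $z\in G$ satisfies
\begin{equation}\label{eq:pos}
\sum_\rho\lambda_\rho\frac{\chi_\rho(z)}{\chi_\rho(1)}\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ lie in the same interval. For each $g$, the numbers $a_{ij}(g)=|P_ig\cap P_j|/N$ sum to $1$, and at most $4dk$ of them are nonzero by Lemma~\ref{lem:zones}. By the Cauchy--Schwarz inequality,
\[
\frac1{4dk}\le\sum_{i,j}a_{ij}(g)^2=\Pr_{x,z}\,[\,x\sim zx\text{ and }xg\sim zxg\,].
\]
Put $\phi(z)=\Pr_x[x\sim zx]$. For uniformly random $g$, the elements $x$, $xg$ and $z$ are independent. Averaging over $g$ therefore gives $1/(4dk)\le\|\phi\|_2^2$.

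If $L$ is the left regular representation, then $\phi(z)=\sum_i\langle L(z)1_{P_i},1_{P_i}\rangle$. Decomposing $L$, we get $\phi(z)=\sum_\rho\tr(\rho(z)A_\rho)$, where $A_\rho$ is positive semidefinite with trace $\lambda_\rho$. Hence
\[
\|\phi\|_2^2=\sum_\rho\frac{\|A_\rho\|^2}{\dim\rho}\le\sum_\rho\frac{\lambda_\rho^2}{\dim\rho},
\]
which proves \eqref{eq:main}. The left side of \eqref{eq:pos} is the average of the nonnegative function $\phi$ over the conjugacy class of $z$.
\end{proof}

\begin{thm}\label{thm:sqrtD}
Every nontrivial finite group $G$ satisfies $\utww(G)\ge\frac1{40}\sqrt{\Dq(G)}$.
\end{thm}

\begin{proof}
Put $D=\Dq(G)$ and $k=\lceil\sqrt D\rceil\le2\sqrt D$. Then \eqref{eq:main} gives $1/(4dk)\le5/D$.
\end{proof}

Together with Lemmata~\ref{lem:basic} and~\ref{lem:facts}, this already determines the order of magnitude for several families.

\begin{cor}\label{cor:exact}
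We have $\utww(\Alt(n))\asymp\sqrt n$ and $\utww(\PSL_n(q))\asymp q^{(n-1)/2}$ whenever these groups are nonabelian simple.
\end{cor}

To do better we must show that the representations of small degree carry little weight. Let $\mathcal L_\Delta(G)$ be the span of the coefficients of the nontrivial irreducible representations of degree less than $\Delta$. It is also the sum of the corresponding isotypic components of the regular representation.

\begin{thm}\label{thm:hyper}
Let $G$ be a nontrivial finite group, $0<\Delta\le|G|$ and $K\ge1$. Suppose that $\|F\|_6\le K\|F\|_2$ for all $F\in\mathcal L_\Delta(G)$. Then
\[
\utww(G)\ge\tfrac1{64}\min\bigl\{\sqrt\Delta,\ \Dq(G)^{3/2}K^{-6}\bigr\}.
\]
\end{thm}

\begin{proof}
Call the minimum $x$. We may assume that $x\ge1$, and we take $k=\lceil x\rceil\le2x$. Let $F_i$ be the projection of $1_{P_i}$ onto $\mathcal L_\Delta(G)$. By H\"older's inequality,
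\[
\|F_i\|_2^2=\langle F_i,1_{P_i}\rangle\le\|F_i\|_6\,p_i^{5/6}\le K\|F_i\|_2\,p_i^{5/6}.
\]
The total weight of the nontrivial representations of degree less than $\Delta$ is therefore
\[
\sum_i\|F_i\|_2^2\le K^2\sum_ip_i^{5/3}\le K^2(2/k)^{2/3}.
\]
Since $K^4/\Dq(G)\le x^{-2/3}$, inequality \eqref{eq:main} gives
\[
\frac1{4dk}\le\frac4{k^2}+\frac{K^4(2/k)^{4/3}}{\Dq(G)}+\frac1\Delta\le\frac8{x^2}.\qedhere
\]
\end{proof}

\section{Weil representations}\label{sec:weil}

In this section we bound the sixth moments of coefficients of $\omega$. They are governed by totally isotropic subspaces, as are the moments of the Clifford group \cite{NRS,GNW}. The following estimate is all that we need about these subspaces, and we shall use it twice.

\begin{lem}\label{lem:count}
Let $\F$ be a finite field with an automorphism $t\mapsto\bar t$ of order at most $2$, and let $a\colon\F^j\to[0,\infty)$. Then
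\[
\sum a(w_1)\cdots a(w_6)\le|\F|^{18}\Bigl(\sum_wa(w)^2\Bigr)^3,
\]
where the first sum runs over the tuples with $\sum_{i\le3}w_iw_i^*=\sum_{i>3}w_iw_i^*$.
\end{lem}

\begin{proof}
View a tuple as a $j\times6$ matrix. The condition says that its row space is totally isotropic for the nondegenerate form $\sum_{i\le3}x_i\bar y_i-\sum_{i>3}x_i\bar y_i$ on $\F^6$. Such subspaces have dimension at most $3$, so there are at most $|\F|^{18}$ of them.

Fix one, say $U$, and choose a set $J$ of coordinates onto which $U$ projects bijectively. A vector of $U$ that vanishes outside $J$ is orthogonal to $U$, so it also vanishes on $J$. Thus a tuple with rows in $U$ is determined by $(w_i)_{i\in J}$, and also by $(w_i)_{i\notin J}$. By the Cauchy--Schwarz inequality, these tuples contribute at most
\[
\Bigl(\sum_wa(w)^2\Bigr)^{|J|/2}\Bigl(\sum_wa(w)^2\Bigr)^{(6-|J|)/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sixth}
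Let $l\ge2$ and $e=q^l$. Every complex $e\times e$ matrix $M$ satisfies
\[
\E_{s\in\SU_l(q)}|\tr(\omega(s)M)|^6\le q^{40}e^{-3}\|M\|^6 .
\]
\end{lem}

\begin{proof}
Let $\mathcal U=\GU_l(q)$, and let $\mathcal U_0$ be the set of $g\in\mathcal U$ with $I-g$ invertible. As $\mathcal U$ has $q+1$ orbits on $V=\F_{q^2}^l$, an element fixes $q$ nonzero vectors on average. An element outside $\mathcal U_0$ fixes at least $q^2-1$ of them. Hence $|\mathcal U_0|\ge|\mathcal U|/3\ge q^{l^2}/3$.

For $g\in\mathcal U_0$ we derive the classical expression for $\omega(g)$ in terms of the Cayley transform $X=(I-g)^{-1}$. Write $\omega(g)=\sum_w\gamma_wW(w)$. Comparing the coefficients of $W(v)$ in $\omega(g)W(v)=W(gv)\omega(g)$ gives $\gamma_0=\gamma_{v-gv}\,\beta(gv,v-gv)$. With $w=v-gv$ we have $gv=Xw-w$, so
\[
\gamma_w=\gamma_0\,\beta(w,w)\,\overline{\psi(\tr(Xww^*))}.
\]
Unitarity gives $\sum_w|\gamma_w|^2=1$, whence $|\gamma_0|=1/e$. Put $a(w)=\beta(w,w)\tr(W(w)M)$. Then $\sum_w|a(w)|^2=e\|M\|^2$, and
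\begin{equation}\label{eq:cayley}
|\tr(\omega(g)M)|=\frac1e\Bigl|\sum_wa(w)\overline{\psi(\tr(Xww^*))}\Bigr|.
\end{equation}

The map $g\mapsto X$ embeds $\mathcal U_0$ in the affine space $\mathcal X=\{X:X+X^*=I\}$, which has $q^{l^2}$ elements. Let $H\ne0$ be Hermitian. On the space of matrices $Y$ with $Y^*=-Y$, the map $Y\mapsto\tr(YH)$ is $\F_q$-linear with image $\{t:t+\bar t=0\}$. So $\psi(\tr(XH))$ has average zero on $\mathcal X$. Consequently, when we expand the sixth power of the right side of \eqref{eq:cayley} and average over $\mathcal X$, only the tuples of Lemma~\ref{lem:count} survive. This gives
\[
\E_{g\in\mathcal U_0}|\tr(\omega(g)M)|^6\le3e^{-6}q^{36}(e\|M\|^2)^3=3q^{36}e^{-3}\|M\|^6 .
\]
Replace $M$ by $\omega(g')M$ and average over $g'\in\mathcal U$. The same bound then holds for the average over all of $\mathcal U$. Finally, $\SU_l(q)$ has index $q+1$ in $\mathcal U$, and $3(q+1)\le q^4$.
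\end{proof}

\begin{cor}\label{cor:weil}
Let $\sigma$ be a representation of a finite group $G$ on $\C^e\otimes\C^t$, where $e=q^l$ and $t\le q$. Suppose that $\omega(s)\otimes I\in\T\sigma(G)$ for every $s\in\SU_l(q)$. Then every coefficient $F$ of an irreducible constituent of $\sigma$ satisfies $\|F\|_6\le q^8\|F\|_2$.
\end{cor}

\begin{proof}
Write $F(g)=\tr(\sigma(g)M)$ with $M$ supported on one copy of the constituent, so that $\|M\|^2\le et\|F\|_2^2$. By translation invariance,
\[
\|F\|_6^6=\E_g\E_s\bigl|\tr\bigl((\omega(s)\otimes I)\sigma(g)M\bigr)\bigr|^6 .
\]
The partial trace of $\sigma(g)M$ over $\C^t$ has squared norm at most $t\|M\|^2$. By Lemma~\ref{lem:sixth}, the inner average is at most $q^{40}e^{-3}t^3\|M\|^6\le q^{46}\|F\|_2^6$.
\end{proof}

\section{Composition factors}\label{sec:comp}

Lemma~\ref{lem:basic} allows us to pass to subgroups, but not to quotients. We therefore have to work with extensions. Call a finite group $G$ a \emph{minimal cover} of a nonabelian simple group $S$ if it has a normal subgroup $\Phi$, contained in every maximal subgroup, with $G/\Phi\cong S$.

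\begin{lem}\label{lem:cover}
A finite group with a nonabelian composition factor $S$ contains a minimal cover of $S$. In a minimal cover $G$, the subgroup $\Phi$ is nilpotent, $G$ is perfect, and all proper subgroups have index at least $\mu(S)$. Every irreducible projective representation of $G$ of degree greater than $1$ has degree at least $\sqrt{\mu(S)/c_0}$.
\end{lem}

\begin{proof}
Choose a subgroup $G$ that is minimal subject to mapping onto $S$, with kernel $\Phi$. A maximal subgroup not containing $\Phi$ would also map onto $S$, so $G$ is a minimal cover. In any minimal cover, $\Phi$ lies in the Frattini subgroup and hence is nilpotent. Maximal subgroups correspond to maximal subgroups of $S$, which gives the index bound. Also $G'\Phi=G$ forces $G'=G$.

An irreducible projective representation lifts to the universal covering group of $G$. That group is perfect, so its proper subgroups have proper images in $G$. Now apply Lemma~\ref{lem:jordan}(a).
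\end{proof}

For the next two lemmata, $G$ is a minimal cover of $S$ and $\mu=\mu(S)$. We assume that $S$ is alternating of degree $n$ or classical of dimension $n$, where $n$ exceeds a sufficiently large absolute constant. When $q$ is even and $S$ is symplectic or orthogonal, we write $B$ for the invariant alternating form on the natural module and put $\psi_0(t)=(-1)^{\operatorname{Tr}_{\F_q/\F_2}(t)}$.

The first lemma is a variant of the theorem of Feit and Tits \cite{FT}; see also \cite{KL89}. We give a proof because we need it for a range of degrees, rather than only for the least one.

\begin{lem}\label{lem:FT}
Let $\rho$ be an irreducible representation of $G$ of degree less than $\mu/\sqrt{c_0}$ that is not scalar on $\Phi$. Then $q$ is even and $S$ is symplectic or orthogonal. If $V$ is its natural module, then the space of $\rho$ carries a Weyl system for $(V,\psi_0\circ B)$, and there is a $G$-equivariant epimorphism $\pi_\rho\colon\Phi\to V$ with
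\[
\rho(x)\in\T W(\pi_\rho(x))\qquad(x\in\Phi).
\]
The projective image of $G$ is the full preimage of $S$ in the Clifford group.
\end{lem}

\begin{proof}
Since $\dim\rho<\mu$, the representation is not induced from a proper subgroup. By Clifford's theorem, every abelian normal subgroup of $\rho(G)$ lies in the subgroup $Z$ of scalars. Let $\bar G=\rho(G)/Z$, and let $\bar\Phi\ne1$ be the image of $\Phi$. Choose a minimal normal subgroup $V=E/Z$ of $\bar G$ inside $\bar\Phi$. As $\bar\Phi$ is nilpotent, it centralizes $V$. So $V$ is an irreducible $\F_pS$-module for some prime $p$.

The centre of $E$ is abelian and normal in $\rho(G)$, so it equals $Z$. Hence commutators define a nondegenerate alternating bicharacter $b$ on $V$. In particular $|V|=e^2$ for an integer $e$, and $V$ is not the trivial module. A nontrivial orbit on $V$ has at least $\mu$ elements, so $e>\sqrt\mu$.

Up to scalars, $E$ consists of matrices $W(u)\otimes I$ on $\C^e\otimes\C^t$. Since $\rho(G)$ normalizes $E$, the representation $\rho$ is a tensor product of irreducible projective representations of degrees $e$ and $t$. If $t>1$, then Lemma~\ref{lem:cover} gives $et>\mu/\sqrt{c_0}$, which is false. Thus $t=1$ and $\bar G$ lies in the Clifford group $\Gamma$. As $\bar\Phi$ centralizes $V$, we get $\bar\Phi=V$. So $\bar G$ is the full preimage of $S\le\Sp(V,b)$. The subgroup $V$ has no complement in $\bar G$, because the preimage of a complement would be a proper subgroup of $G$ mapping onto $S$.

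It follows that no $z\in\Sp(V,b)$ with $1-z$ invertible commutes with $S$. Indeed, if $\tilde z\in\Gamma$ lifts such a $z$, then each coset of $V$ in $\bar G$ contains exactly one element commuting with $\tilde z$, and these elements form a complement. Taking $z=-1$ shows that $p=2$.

Next, $|V|=(\dim\rho)^2<\mu^2$. If $S=\Alt(n)$, then $n!/2\le|\GL(V)|\le2^{(2\log_2n)^2}$, which fails for large $n$. So $S$ is classical and $|V|\le q^{4n}$. Lemma~\ref{lem:facts}(b) rules out odd $q$, and Lemma~\ref{lem:facts}(d) shows that $V$ is the natural module or its dual. The natural module of a linear group is not self-dual, even over $\F_2$, so $S$ is not linear. If $S$ is unitary, then every invariant $\F_2$-bilinear form on $V$ is the trace of a multiple of the Hermitian form. It is therefore preserved by a scalar $z\ne1$ with $z^{q+1}=1$, contradicting the previous paragraph.

Hence $S$ is symplectic or orthogonal, and $b=\psi_0\circ(aB)$ for some $a\in\F_q^\times$. Since $a$ is a square, we can rescale the identification of $V$ with the natural module so that $a=1$.
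\end{proof}

\begin{lem}\label{lem:small}
There is an absolute constant $c_1>0$ such that, with $\Delta=c_1\nu(S)$ and $q=q(S)$, every $F\in\mathcal L_\Delta(G)$ satisfies $\|F\|_6\le q^{12}\|F\|_2$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of nontrivial irreducible representations of $G$ of degree less than $\Delta$, and write $F=\sum_{\rho\in\mathcal R}F_\rho$ with $F_\rho$ a coefficient of $\rho$. Choose $c_1\le1/\sqrt{c_0}$ small enough for Lemma~\ref{lem:facts}(b),(c). A member of $\mathcal R$ that is scalar on $\Phi$ gives a nontrivial projective representation of $S$. This must come from a Weil representation of $\SU_n(q)$, or of $\Sp_n(q)$ with $q$ odd. The other members of $\mathcal R$ are described by Lemma~\ref{lem:FT}. So either $\mathcal R$ is empty or we are in one of two cases.

\medskip\noindent\emph{Case 1: $S$ is unitary, or symplectic with $q$ odd.}
As $G$ is perfect, a representation of $G$ is determined by its projectivization. Thus $|\mathcal R|\le q+1$. The function $|F_\rho|$ factors through $S$, where it agrees with the absolute value of a coefficient of a Weil representation. Corollary~\ref{cor:weil}, applied to the covering group of $S$ with $t=1$, gives $\|F_\rho\|_6\le q^8\|F_\rho\|_2$. Therefore $\|F\|_6\le q^8\sqrt{q+1}\,\|F\|_2$.

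\medskip\noindent\emph{Case 2: $S$ is symplectic or orthogonal with $q$ even.}
Now Lemma~\ref{lem:FT} applies to every $\rho\in\mathcal R$, and after conjugation we may use the same Weyl system for all of them. The size of $\mathcal R$ need not be bounded in terms of $S$, so we proceed in three steps.

First consider a single $\rho$. Put $l=n/2-1$. We can write $V=V_1\perp V_2$, where $\dim V_2=2$ and $V_1=\F_{q^2}^l$ carries the form $B=h+\bar h$. In the orthogonal case we also arrange that the quadratic form on $V_1$ is $h(u,u)$, by choosing the type of $V_2$ appropriately. Then $\SU(V_1)\le S$. Extend $\psi_0$ to a character $\psi$ of $\F_{q^2}$. By uniqueness, our Weyl system is, up to scalars, the tensor product of the one used to define $\omega$ and one of degree $q$ for $V_2$. For $s\in\SU(V_1)$, the class of $\omega(s)\otimes I$ lies in the Clifford group and maps into $S$. So $\omega(s)\otimes I\in\T\rho(G)$, and Corollary~\ref{cor:weil} gives
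\begin{equation}\label{eq:single}
\|F_\rho\|_6\le q^8\|F_\rho\|_2 .
\end{equation}

Second, we claim that at most $q$ members of $\mathcal R$ have the same map $\pi_\rho$. Fix one of them, $\rho_0$. For any other one, $\rho(g)\rho_0(g)^{-1}$ preserves every line $\C W(u)$ under conjugation. Thus $\rho(g)\in\T W(f(g))\rho_0(g)$ for a function $f\colon G\to V$. This function is a $1$-cocycle that vanishes on $\Phi$, so it defines a class in $H^1(S,V)$. Two representations with the same class are projectively conjugate by some $W(u)$, and hence are equivalent because $G$ is perfect. The claim follows from Lemma~\ref{lem:facts}(e).

Third, let $\pi^1,\dots,\pi^j$ be an $\F_q$-basis of the space of $G$-equivariant homomorphisms $\Phi\to V$. The module $V$ is irreducible with endomorphism field $\F_q$, so the combined map $\Phi\to V^j$ is onto. For $w\in\F_q^j$, put $\pi_w=\sum_aw(a)\pi^a$, and let $F_w$ be the sum of the $F_\rho$ with $\pi_\rho=\pi_w$. By \eqref{eq:single} and the claim, $\|F_w\|_6\le q^{17/2}\|F_w\|_2$. For $x,y\in\Phi$ we have
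\[
F_w([x,y]g)=\psi_0\bigl(B(\pi_w(x),\pi_w(y))\bigr)F_w(g).
\]
Therefore the average of $F_{w_1}F_{w_2}F_{w_3}\overline{F_{w_4}F_{w_5}F_{w_6}}$ vanishes unless
\[
\psi_0\Bigl(\sum_{i=1}^6B(\pi_{w_i}(x),\pi_{w_i}(y))\Bigr)=1\qquad\text{for all }x,y\in\Phi.
\]
Let the images of $x$ and $y$ in $V^j$ be arbitrary vectors supported on the coordinates $a$ and $a'$, respectively. The condition then forces $\sum_iw_i(a)w_i(a')=0$ for all $a,a'$. In characteristic $2$, this is the condition of Lemma~\ref{lem:count} with the trivial automorphism. By H\"older's inequality, each surviving average is at most $\prod_i\|F_{w_i}\|_6$ in absolute value. Hence
\[
\|F\|_6^6\le q^{18}\Bigl(\sum_w\|F_w\|_6^2\Bigr)^3\le q^{69}\Bigl(\sum_w\|F_w\|_2^2\Bigr)^3=q^{69}\|F\|_2^6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmata~\ref{lem:basic}(a) and~\ref{lem:cover}, we may assume that $G$ is a minimal cover of $S$. Then $\Dq(G)\ge\sqrt{\mu/c_0}$, and Theorem~\ref{thm:sqrtD} gives $\utww(G)\ge c\mu^{1/4}$.

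Choose $n_0$ so that Lemma~\ref{lem:small} applies and $\mu\ge q^{288}$ whenever $S$ is alternating or classical with $n\ge n_0$. For such $S$, Theorem~\ref{thm:hyper} gives
\[
\utww(G)\ge c\min\bigl\{\sqrt{\nu(S)},\ \mu^{3/4}q^{-72}\bigr\}=c\sqrt{\nu(S)}.
\]
This proves (b) and (c), since finitely many alternating groups can be absorbed into the constant. It also proves the second bound of (a) for these groups. All the remaining simple groups, with finitely many exceptions, are of Lie type of bounded rank. They satisfy $\mu\le|S|\le q^C$, so the second bound of (a) follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The bounds in terms of $\Dq$ are Theorems~\ref{thm:sqrtD} and~\ref{thm:KM}. For a nonabelian simple group, Lemma~\ref{lem:jordan}(b) gives $N\le C(\Dq+1)!$. So $\Dq\ge c\log N/\log\log N$, and the second lower bound follows from the first.

For $G=\Alt(n)$, Corollary~\ref{cor:exact} gives $\utww(G)\asymp\sqrt n$, while $\Dq(G)\asymp n\asymp\log N/\log\log N$. For $G=\PSp_{2n}(3)$, the Weil representations of odd degree are trivial on the centre of $\Sp_{2n}(3)$, so $\Dq(G)\le3^n$. Since $\mu(G)\asymp3^{2n}$, Theorem~\ref{thm:B} gives $\utww(G)\ge c3^n\ge c\Dq(G)$.
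\end{proof}

\section{Orthogonal and unitary groups}\label{sec:ex}

We now explain why the size of the field cannot be removed from Theorem~\ref{thm:B}. On a suitable quadric, the points can be ordered so that the ones of every $M_g$ fall into clusters of size at least $q+1$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:facts}, we have $\mu(S)\asymp q^{4r-2}$ and $\Dq(S)\ge cq^{4r-3}$. So the lower bound follows from Theorem~\ref{thm:sqrtD}.

For the upper bound, use the faithful action of $S$ on the singular projective points of its natural module. Since $q$ is even and the dimension is divisible by $4$, the quadric has a \emph{spread} \cite{Dye}. This is a partition of its points into $k=q^{2r-1}+1$ totally singular subspaces $T_1,\dots,T_k$ of dimension $2r$, each with $s=(q^{2r}-1)/(q-1)$ points. Order the points so that each $T_i$ is an interval.

The totally singular $2r$-spaces form two families, each preserved by $S$. Two of them lie in the same family exactly when their intersection has even dimension. In particular, all the $T_i$ lie in one family. For $g\in S$, the intersection $T_ig\cap T_j$ therefore has either no points or at least $q+1$ points. Put $a=s/(q+1)$. Each $T_ig$ meets at most $a$ of the spaces $T_j$, and each $T_j$ meets at most $a$ of the spaces $T_ig$.

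Let $t=\lceil\sqrt q\rceil$, and cut each $T_i$ into at most $t$ intervals, called \emph{cells}, of size at most $\lceil s/t\rceil$. Merging rows never increases the number of ones in a column, and vice versa. We reduce $M_g$ as follows.
\begin{enumerate}
\item Merge the rows in each cell, and then the columns in each cell. Every row and column has at most $\lceil s/t\rceil$ ones.
\item Merge the rows in each $T_i$. A row meets at most $a$ of the spaces $T_j$, so it has at most $ta$ ones.
\item Merge the columns in each $T_j$. During this step every column that is created has at most $a$ ones. At its end we have a $k\times k$ matrix with at most $a$ ones in each row and column.
\item Merge the rows in $\lceil k/t\rceil$ consecutive groups of size at most $t$. Every row has at most $ta$ ones.
\item Merge all the columns, and then all the rows. Every column has at most $\lceil k/t\rceil$ ones.
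\end{enumerate}
The width is at most $\max\{\lceil s/t\rceil,ta,\lceil k/t\rceil\}\le Cq^{2r-3/2}$. Lemma~\ref{lem:basic}(c) completes the proof.
\end{proof}

Our last example concerns the bound in terms of the order. The groups $\SU_3(q)$ have quasirandom degree about $q^2$, so Theorem~\ref{thm:sqrtD} only gives a lower bound of order $q$. We gain a factor $\sqrt q$ by using \eqref{eq:pos}, in the manner of Delsarte's linear programming bound \cite{Delsarte}.

\begin{thm}\label{thm:SU3}
Let $G=\SU_3(q)$, where $3\nmid q+1$. Then $\utww(G)\asymp q^{3/2}\asymp|G|^{3/16}$.
\end{thm}

\begin{proof}
The group $G$ is simple, has order $\asymp q^8$, and acts faithfully on $q^3+1$ isotropic points. This gives the upper bound.

Let $z$ be a transvection. By the character table \cite{SF}, a nontrivial irreducible character $\chi$ either has
\[
(\chi(1),\chi(z))\in\{(q^2-q,\,-q),\ (q^2-q+1,\,1-q)\},
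\]
or satisfies $\chi(1)\ge cq^3$ and $|\chi(z)|\le2q$. Characters of the first kind have $\chi(z)/\chi(1)\le-1/(2q)$. Take $k=\lceil q^{3/2}\rceil$ in Lemma~\ref{lem:spectral}, and let $\lambda$ be the total weight of these characters. Then \eqref{eq:pos} gives $\lambda/(2q)\le2/k+Cq^{-2}$, so $\lambda\le Cq^{-1/2}$. By \eqref{eq:main},
\[
\frac1{4dk}\le\frac4{k^2}+\frac{\lambda^2}{q^2-q}+\frac C{q^3}\le\frac C{q^3},
\]
and hence $d\ge cq^{3/2}$.
\end{proof}

Two exponents remain undetermined. The best exponent of $N$ in an upper bound for all finite groups lies in $[3/16,3/14]$. The value $3/14$ comes from the Ree groups ${}^2G_2(q)$, and we do not know whether their uniform twin-width has order $q^{3/2}$. The best exponent of $m(G)$ in a lower bound for all nonsolvable finite groups lies in $[1/4,5/12]$, by Theorem~\ref{thm:B} and the case $r=2$ of Theorem~\ref{thm:C}.

\end{document}
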